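\documentclass[10pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, float, framed}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Ex}{\mathbf{E}}
\DeclareMathOperator*{\Prx}{\mathbf{Pr}}
\DeclareMathOperator{\sign}{sign}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\close}{\mathsf{CLOSE}}
\newcommand{\far}{\mathsf{FAR}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bF}{\boldsymbol{F}}
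\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\pdflp}{\texorpdfstring{$\ell_p$}{lp}}

\title{Average-Distortion Sketching by Soft Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bao, Baweja, Menand, Waingarten, White and Zhang~\cite{BBM25} proved that for $p>2$ and any $c$ above a universal constant, every distribution over $([\Delta]^d,\ell_p)$ has a sketch with average-distortion $c$ and $2^{O(p/c)}\log^2(d\Delta)$ bits. We give a short and self-contained proof.
\begin{itemize}
\item Our sketch rescales the coordinates at random and stores the $k=2^{O(p/c)}$ largest. The decoder shrinks the stored entries toward zero by the smallest stored magnitude, and reports an $\ell_\infty$ distance. This treats all distance scales at once, and the space drops to $2^{O(p/c)}\log(d\Delta)$ bits.
\item The same lemma gives the high-probability form of the theorem, as well as the dimension-free asymmetric sketch used for nearest neighbor search.
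\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about estimating the $\ell_p$ distance between two vectors from short summaries, or \emph{sketches}, which are computed separately. For fixed $p>2$, a sketch that gives a constant approximation for every pair of $d$-dimensional vectors needs a number of bits polynomial in $d$~\cite{BJKS04}. Bao et al.~\cite{BBM25} found a relaxation which avoids this lower bound. Their sketch is built for a given distribution $\mu$. It may not overestimate any distance, but it only has to capture a $1/c$ fraction of the \emph{average} distance between two draws from $\mu$. They showed that $2^{O(p/c)}\log^2(d\Delta)$ bits then suffice for vectors in $[\Delta]^d$.

Their construction has many parts, and the parts interact through a case analysis. We ask:
\begin{quote}
Is there a single map which explains the tradeoff between distortion $c$ and space $2^{O(p/c)}$?
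\end{quote}
We show that there is. The space $\ell_p$ has a randomized embedding with average-distortion $c$ into the $2^{O(p/c)}$-\emph{sparse} vectors of $\ell_\infty$, and a sparse vector is short enough to write down.

\subsection{Related Work}

\paragraph{Average-Distortion Embeddings and Sketches.} Average-distortion embeddings go back to Rabinovich~\cite{R03}. Kush, Nikolov and Tang~\cite{KNT21} embed $\ell_p$ into $\ell_1$ with average-distortion $O(p)$ by centering at the coordinate-wise median and applying a rescaled Mazur map. The closest work to ours is~\cite{BBM25}, which contains the only earlier proof of the $2^{O(p/c)}$ tradeoff that we know. We keep several ideas from it: centering at the median to obtain a sign disagreement, passing to $\ell_\infty$ by random rescaling and counting the large coordinates, and amplifying by a vote with a low threshold. For later work on nearest neighbor search in $\ell_p$, which uses Mazur maps, see~\cite{KP26}.

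\paragraph{Random Rescaling.} Dividing coordinates by $p$-th roots of independent random variables is a standard way to reduce $\ell_p$ to $\ell_\infty$~\cite{AKO11, A17}. Keeping the $k$ largest rescaled coordinates is priority sampling~\cite{DLT07} with weights $|x_i|^p$ (see also~\cite{CPW20}). What we store is therefore a familiar object, and our contribution lies in how it is decoded.

\paragraph{Soft Thresholding.} The map which shrinks every coordinate by the $k$-th largest magnitude is also known. Tsukamoto~\cite{T08} used it to bound the macroscopic dimension of $\ell_p$ balls, and Funano~\cite[Lemma~3.2]{F08} bounded its Lipschitz constant. We prove the case we need in Claim~\ref{cl:lipschitz}. No result from the works above is assumed in our proofs.

\subsection{Average-Distortion Sketching}

We use the model of~\cite{BBM25}. Random objects are written in bold, and logarithms are in base two.

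\begin{definition}[Average-Distortion Sketch~\cite{BBM25}]\label{def:sketch}
Fix a distribution $\mu$ on a metric space $(X,d_X)$. An $s$-bit sketch is a random pair $(\sk,\Alg)$, consisting of an encoder $\sk\colon X\to\{0,1\}^s$ and a decoder $\Alg$ which turns two encodings into a non-negative number. It has average-distortion $c$ for $\mu$ when both of the following hold.
\begin{itemize}
\item \emph{\textbf{Non-Expansion}}: $\Ex[\Alg(\sk(x),\sk(y))]\le d_X(x,y)$ for all $x,y\in X$.
\item \emph{\textbf{Bounded Contraction}}: $\Ex[\Alg(\sk(\bx),\sk(\by))]\ge \frac1c\cdot\Ex[d_X(\bx,\by)]$, where $\bx,\by\sim\mu$ are independent of each other and of $(\sk,\Alg)$.
\end{itemize}
\end{definition}

The encoder and decoder are drawn together. They may therefore share randomness, which does not count toward $s$.

\subsection{Our Contributions}

\paragraph{Average-Distortion Sketch.} We prove the main theorem of~\cite{BBM25} with a slightly better space bound. Throughout, $d\Delta\ge2$, and $2^{O(p/c)}$ stands for a quantity at most $C\cdot 2^{Cp/c}$ for a universal constant $C$.

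\begin{theorem}[Average-Distortion Sketching for $\ell_p$]\label{thm:main}
Let $p\in[2,\infty)$, and let $\mu$ be any distribution over $([\Delta]^d,\ell_p)$.
\begin{itemize}
\item[(i)] For every $c\ge 64$, there is a sketch with average-distortion $c$ for $\mu$ which uses $2^{O(p/c)}\log(d\Delta)$ bits.
\item[(ii)] For every $c\ge 2048$ and $\delta\in(0,1/2]$, there is a sketch with average-distortion $c$ for $\mu$ which uses $2^{O(p/c)}\log(d\Delta)\log(1/\delta)$ bits and also satisfies, for all $x,y\in[\Delta]^d$,
\[ \Prx\big[\Alg(\sk(x),\sk(y))\le\|x-y\|_p\big]\ge1-\delta. \]
\end{itemize}
\end{theorem}

Part (i) implies Theorem~1 of~\cite{BBM25}, where the space is $2^{O(p/c)}\log^2(d\Delta)$. Part (ii) implies the high-probability version in the footnote to that theorem, where the space is $2^{O(p/c)}\log^2(d\Delta/\delta)$.

\paragraph{What Is Simpler.} The proof in~\cite{BBM25} first builds a test for one distance scale. The test uses $\Theta(c)$ thresholds, which the two parties align by rounding their norms. A pigeonhole argument finds a threshold where the level sets grow slowly, a random permutation samples from those level sets, and the analysis follows six events. The test is then amplified and repeated over $O(\log(d\Delta))$ scales. Our proof of (i) has none of these steps. It uses one Lipschitz bound, one first-moment estimate, and the inequality $1-q\le e^{-q}$. Amplification enters only in (ii).

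\paragraph{Application to Nearest Neighbor Search.} The data structure in~\cite[Section~3]{BBM25} is built on an asymmetric single-scale sketch whose size does not depend on $d$ or $\Delta$. We recover that sketch from our main lemma (Corollary~\ref{cor:asym}), so the simplification also covers the input to this application. We do not repeat the data structure itself.

\subsection{Technical Overview}

Translate $\mu$ so that each coordinate has median zero. By the triangle inequality, it suffices that the estimate for a fixed $x$ and a random $\by\sim\mu$ be $\Omega(\|x\|_p/c)$ with constant probability.

\textbf{Rescaling creates a gap.} Divide the $i$-th coordinate by $\bu_i^{1/p}$, where $\bu_i$ is uniform in $(0,1)$. Typically, the largest rescaled coordinate of $x$ is at least $\|x\|_p$, while the $k$-th largest is at most about $k^{-1/p}\|x\|_p$. For $k=2^{\Theta(p/c)}$, the two are separated by a gap of $\Omega(\|x\|_p/c)$. This calculation is the source of the tradeoff.

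\textbf{Soft thresholding keeps the gap.} We would like to keep only the $k$ largest coordinates. Simply erasing the others is discontinuous: two nearby vectors can keep different coordinates and then look far apart. Instead, we shrink \emph{every} coordinate toward zero by the $k$-th largest magnitude. This map is $2$-Lipschitz in $\ell_\infty$, which gives non-expansion. Its output is sparse, and the largest magnitude in the output is exactly the gap.

\textbf{The median exposes the gap.} Look at the largest rescaled coordinate of $x$. With probability at least $1/2$, the vector $\by$ is zero or has the opposite sign there. Neither rescaling nor shrinking reverses a sign, so the two images then differ by at least the gap. We need to know nothing else about $\by$, not even its norm.

\section{Average-Distortion Sketching for \pdflp}

For each $i\in[d]$, let $m_i\in[\Delta]$ be a median of the $i$-th coordinate of $\mu$. Subtracting $m$ from every input does not change distances. We may thus assume that inputs lie in $\{-\Delta,\dots,\Delta\}^d$, and that $\mu$ is \emph{centered}:
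\[ \Prx_{\by\sim\mu}[\by_i\le0]\ge\tfrac12\qquad\text{and}\qquad\Prx_{\by\sim\mu}[\by_i\ge0]\ge\tfrac12\qquad\text{for all } i\in[d]. \]
The sketch has one parameter $\eps\in(0,1/2]$, which will be $\Theta(1/c)$. The number of stored coordinates is
\begin{equation}\label{eq:k}
k=\big\lceil 32\,(1-\eps)^{-p}\big\rceil\le 33\cdot 4^{\eps p},
\end{equation}
where we used $1-\eps\ge4^{-\eps}$ on $[0,1/2]$. Figure~\ref{fig:sketch} defines a random map $\bF$ and the sketch which encodes it. All of our results follow from the next lemma.

\begin{lemma}[Sparse Embedding]\label{lem:main}
Let $p\ge2$ and let $\mu$ be centered. The map $\bF$ of Figure~\ref{fig:sketch} has the following properties.
\begin{itemize}
\item \emph{\textbf{Sparsity}}: $\bF(x)$ has fewer than $k$ non-zero coordinates, and is determined by $\sk(x)$ and $\bu$.
\item \emph{\textbf{Non-Expansion}}: For all $x,y$ and all $t\ge1$,
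\[ \Prx\big[\|\bF(x)-\bF(y)\|_\infty>2t\|x-y\|_p\big]\le t^{-p}\qquad\text{and}\qquad\Ex\big[\|\bF(x)-\bF(y)\|_\infty\big]\le4\|x-y\|_p. \]
\item \emph{\textbf{Bounded Contraction}}: Fix $x$, and let $\bi$ be the first index maximizing $|\bF(x)_i|$. With probability at least $3/10$ over $\bu$ and an independent $\by\sim\mu$,
\[ |\bF(x)_{\bi}|\ge\eps\|x\|_p\qquad\text{and}\qquad\bF(x)_{\bi}\cdot\bF(\by)_{\bi}\le0, \]
and hence $\|\bF(x)-\bF(\by)\|_\infty\ge\eps\|x\|_p$.
\end{itemize}
\end{lemma}

\begin{figure}[H]
\begin{framed}
\textbf{Rescaling.} Draw shared independent $\bu_1,\dots,\bu_d$, uniform in $(0,1)$. For $x\in\R^d$, let $\hat x_i=x_i/\bu_i^{1/p}$.

\medskip
\textbf{Soft Thresholding.} For $v\in\R^d$, let $\theta(v)$ be the $k$-th largest of $|v_1|,\dots,|v_d|$, or $0$ if $d<k$. Define
\[ S(v)_i=\sign(v_i)\cdot\max\{|v_i|-\theta(v),\,0\}\qquad\text{and}\qquad\bF(x)=S(\hat x). \]

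\textbf{Sketching Map} $\sk$: Store the pairs $(i,x_i)$ for the $\min\{k,d\}$ indices with the largest $|\hat x_i|$, breaking ties by index.

\medskip
\textbf{Output Algorithm} $\Alg$: Recover $\bF(x)$ and $\bF(y)$ from the sketches, and output $\frac14\|\bF(x)-\bF(y)\|_\infty$.
\end{framed}
\caption{The sketch for a centered distribution.}\label{fig:sketch}
\end{figure}

\subsection{Proof of Lemma~\ref{lem:main}}

\begin{claim}\label{cl:lipschitz}
For all $v,w\in\R^d$, we have $\|S(v)-S(w)\|_\infty\le2\|v-w\|_\infty$.
\end{claim}

\begin{proof}
If each number in a list moves by at most $\eta$, then so does the $j$-th largest, for every $j$. Taking $\eta=\|v-w\|_\infty$ gives $|\theta(v)-\theta(w)|\le\eta$. Now $S(v)_i$ is the middle one of the three numbers $v_i-\theta(v)$, $0$ and $v_i+\theta(v)$. Each of them moves by at most $2\eta$ when $v$ is replaced by $w$, so the middle one does too.
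\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
For $z\in\R^d$ and $\tau>0$, the events $|\hat z_i|\ge\tau$ are independent and have probabilities $\min\{1,|z_i|^p/\tau^p\}$. In particular,
\begin{equation}\label{eq:count}
\Ex\big[\,\#\{i:|\hat z_i|\ge\tau\}\,\big]\le\|z\|_p^p/\tau^p.
\end{equation}

\textbf{Sparsity.} Fewer than $k$ coordinates have $|\hat x_i|>\theta(\hat x)$, and all of them are stored. The stored pairs and $\bu$ determine these coordinates of $\hat x$ and the value $\theta(\hat x)$. All other coordinates of $\bF(x)$ are zero.

\textbf{Non-Expansion.} Let $z=x-y$, which we may assume is non-zero. Rescaling is linear, so Claim~\ref{cl:lipschitz} gives $\|\bF(x)-\bF(y)\|_\infty\le2\|\hat z\|_\infty$. By~\eqref{eq:count}, $\Prx[\|\hat z\|_\infty\ge t\|z\|_p]\le t^{-p}$, which is the tail bound. Integrating it, and using $p\ge2$,
\[ \Ex\big[\|\hat z\|_\infty\big]\le\Big(1+\int_1^\infty t^{-p}\,dt\Big)\|z\|_p\le2\|z\|_p. \]

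\textbf{Bounded Contraction.} The case $x=0$ is trivial, so let $x\ne0$. By independence, and by Markov's inequality applied to~\eqref{eq:count}, respectively,
\[ \Prx\big[\|\hat x\|_\infty<\|x\|_p\big]=\prod_{i=1}^d\Big(1-\frac{|x_i|^p}{\|x\|_p^p}\Big)\le\frac1e,
\qquad
\Prx\big[\theta(\hat x)\ge(1-\eps)\|x\|_p\big]\le\frac{(1-\eps)^{-p}}{k}\le\frac1{32}. \]
Thus, with probability at least $1-1/e-1/32\ge3/5$ over $\bu$,
\[ |\bF(x)_{\bi}|=\|\hat x\|_\infty-\theta(\hat x)\ge\eps\|x\|_p. \]
Fix such a $\bu$. This fixes $\bi$ and $\bF(x)_{\bi}$, while $\by$ is still distributed as $\mu$. Since $\mu$ is centered, $\bF(x)_{\bi}\cdot\by_{\bi}\le0$ with probability at least $1/2$. In that case $\bF(x)_{\bi}\cdot\bF(\by)_{\bi}\le0$, because $\bF(\by)_{\bi}$ is either zero or has the sign of $\by_{\bi}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
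Use Figure~\ref{fig:sketch} with $\eps=32/c$. By~\eqref{eq:k}, the sketch takes $O(k\log(d\Delta))=2^{O(p/c)}\log(d\Delta)$ bits. By Lemma~\ref{lem:main}, its expected output on any $x,y$ is at most $\|x-y\|_p$. For independent $\bx,\by\sim\mu$, the triangle inequality gives $\Ex[\|\bx-\by\|_p]\le2\Ex[\|\bx\|_p]$. Applying the lemma to each value of $\bx$,
\[ \Ex\big[\Alg(\sk(\bx),\sk(\by))\big]\ge\frac14\cdot\frac3{10}\cdot\eps\Ex\big[\|\bx\|_p\big]\ge\frac{\eps}{32}\Ex\big[\|\bx-\by\|_p\big]=\frac1c\Ex\big[\|\bx-\by\|_p\big].\qedhere \]
\end{proof}

For part (ii) we repeat the sketch. The repetitions all see the same draw $\by\sim\mu$, so the second half of the next claim does not assume independence.

\begin{claim}\label{cl:vote}
Given $32T$ events, let $\mathcal{A}$ be the event that at least $T$ of them occur.
\begin{itemize}
\item[(a)] If the events are independent and each has probability at most $1/256$, then $\Prx[\mathcal{A}]\le2^{-T}$.
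\item[(b)] If each event has probability at least $q$, then $\Prx[\mathcal{A}]\ge q-1/32$.
\end{itemize}
\end{claim}

\begin{proof}
For (a), a union bound gives $\Prx[\mathcal{A}]\le\binom{32T}{T}256^{-T}\le(e/8)^T\le2^{-T}$. For (b), the fraction of events which occur is at most $1/32+\mathbf{1}_{\mathcal{A}}$, and its expectation is at least $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\eps=1024/c$ and $T=\lceil\log(1/\delta)\rceil$. Concatenate $32T$ independent copies of the sketch, which takes $2^{O(p/c)}\log(d\Delta)\log(1/\delta)$ bits. The decoder computes $\bD_j=\|\bF_j(x)-\bF_j(y)\|_\infty$ for each copy $j$, lets $\bQ$ be the $T$-th largest of these values, and outputs $\bQ/128$.

Fix $x$ and $y$. Since $\bQ\le\frac1T\sum_j\bD_j$, Lemma~\ref{lem:main} gives $\Ex[\bQ]\le128\|x-y\|_p$, which is non-expansion. With $t=16$, the lemma also shows that each $\bD_j$ exceeds $32\|x-y\|_p$ with probability at most $1/256$. By Claim~\ref{cl:vote}(a), $\bQ\le32\|x-y\|_p$ with probability at least $1-\delta$, and then the output is at most $\|x-y\|_p$.

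Now fix $x$ and draw $\by\sim\mu$. By Lemma~\ref{lem:main} and Claim~\ref{cl:vote}(b), $\bQ\ge\eps\|x\|_p$ with probability at least $3/10-1/32\ge1/4$. Averaging over $\bx\sim\mu$, the expected output is at least
\[ \frac{\eps}{512}\Ex\big[\|\bx\|_p\big]\ge\frac{\eps}{1024}\Ex\big[\|\bx-\by\|_p\big]=\frac1c\Ex\big[\|\bx-\by\|_p\big].\qedhere \]
\end{proof}

\subsection{Asymmetric Sketch}

This subsection is not needed for Theorem~\ref{thm:main}. The contraction bound in Lemma~\ref{lem:main} uses one coordinate of $\bF(x)$ and only the signs of $\bF(\by)$. Hashing this information gives, for $p\ge2$, the asymmetric sketch of~\cite[Section~2.3]{BBM25}.

\begin{corollary}\label{cor:asym}
Let $p\ge2$, $c\ge256$, $r>0$ and $\delta\in(0,1/2]$, and let $\mu$ be centered. There is a random triple $(\sk_A,\sk_B,\Alg)$, where $\sk_A$ uses $O((1+p/c)\log(1/\delta))$ bits, $\sk_B$ uses $2^{O(p/c)}\log(1/\delta)$ bits, and $\Alg$ outputs $\close$ or $\far$, with the following properties.
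\begin{itemize}
\item \emph{\textbf{Non-Expansion}}: If $\|x-y\|_p\le r$, then $\Prx[\Alg(\sk_A(x),\sk_B(y))=\far]\le\delta$.
\item \emph{\textbf{Bounded Contraction}}: If $\|x\|_p\ge(c-1)r/2$ and $\by\sim\mu$, then $\Prx[\Alg(\sk_A(x),\sk_B(\by))=\far]\ge1/4$.
\end{itemize}
\end{corollary}

\begin{proof}
We first describe one trial. Draw $\bF$ with $\eps=128/c$, and an independent uniformly random function $\bh\colon[d]\times\{-1,1\}\to[100k]$. Let $\bi$ be as in Lemma~\ref{lem:main}.
\begin{itemize}
\item $\sk_A(x)$ stores $\bh(\bi,\sign(\bF(x)_{\bi}))$ if $|\bF(x)_{\bi}|>32r$, and $\bot$ otherwise. This takes $O(\log k)$ bits.
\item $\sk_B(y)$ stores the set $\{\bh(j,\sign(\bF(y)_j)):\bF(y)_j\ne0\}$. This takes $100k$ bits.
\end{itemize}
The trial reports $\far$ when $\sk_A(x)$ is not $\bot$ and is missing from the set $\sk_B(y)$.

A report of $\far$ implies that $|\bF(x)_{\bi}|>32r$ and $\bF(x)_{\bi}\cdot\bF(y)_{\bi}\le0$, and therefore that $\|\bF(x)-\bF(y)\|_\infty>32r$. When $\|x-y\|_p\le r$, this has probability at most $1/256$ by Lemma~\ref{lem:main}.

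When $\|x\|_p\ge(c-1)r/2$, we have $\eps\|x\|_p>32r$. On the contraction event of Lemma~\ref{lem:main}, the trial then reports $\far$ unless the stored hash collides with the hash of one of fewer than $k$ other pairs. So it reports $\far$ with probability at least $3/10-1/100$.

Finally, run $32T$ independent trials with $T=\lceil\log(1/\delta)\rceil$, and output $\far$ when at least $T$ of them report it. Both guarantees follow from Claim~\ref{cl:vote}, since $3/10-1/100-1/32\ge1/4$. The space bounds follow from~\eqref{eq:k}.
\end{proof}

\end{document}
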